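\documentclass[11pt]{article}
\usepackage{amsfonts, amssymb, amsmath, amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\fall}{\downarrow}
\newcommand{\w}{\widehat}

\title{\bf A short proof of the Ku-Wales conjecture\\ by divided differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Ku and Wong proved that, among partitions with a given first part, the absolute
values of the eigenvalues of the derangement graph are monotone in the dominance
order. We deduce their theorem from an identity: moving one box upwards, below
the first row, increases the absolute value by an explicit positive multiple of
the absolute value of another derangement eigenvalue. The identity follows in
one step once the eigenvalues are written as divided differences. It also
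determines the cases of equality. The proof uses nothing from character theory
beyond the formulas of Frobenius.
\end{abstract}

\bigskip\noindent
{\sc keywords:} derangement graph, symmetric group, dominance order, divided
differences\newline
\noindent
{\sc \small 2020 MSC: 05C50, 05E10, 20C30}

\section{Introduction}

Write $\mathcal{S}_n$ for the symmetric group on $n$ letters, $\mathcal{D}_n$
for the set of its elements without fixed points, and $D_n=|\mathcal{D}_n|$.
Thus $D_0=1$, $D_1=0$, and $D_n>0$ for $n\ge2$. The {\em derangement graph}
$\Gamma_n$ is the Cayley graph on $\mathcal{S}_n$ in which $\sigma$ and $\tau$
are adjacent when $\sigma\tau^{-1}\in\mathcal{D}_n$.

Renteln \cite{Renteln} found a recurrence for the eigenvalues of $\Gamma_n$ and
determined the smallest one. Ku and Wales \cite{Ku-Wales} determined their signs
and conjectured bounds for their absolute values. Ku and Wong \cite{Ku-Wong}
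established these bounds by proving a monotonicity theorem. The aim of this note
is a simpler proof of that theorem.

A partition $\lambda=(\lambda_1,\ldots,\lambda_r)\vdash n$ is allowed to end in
zeros, and appending zeros does not change it. Let $\chi_\lambda$ be the
corresponding irreducible character of $\mathcal{S}_n$. Since $\mathcal{D}_n$ is
a union of conjugacy classes, the spectrum of $\Gamma_n$ has the following
standard description.

\begin{thm}[\cite{Babai,DS}]\label{cayley}
The eigenvalues of $\Gamma_n$ are the numbers
\[
\eta_\lambda=\frac{1}{\chi_\lambda(1)}\sum_{\sigma\in\mathcal{D}_n}
\chi_\lambda(\sigma),\qquad \lambda\vdash n .
\]
\end{thm}

In particular $\eta_{(n)}=D_n$, including $\eta_\emptyset=1$ and
$\eta_{(1)}=0$. The next two results are known, and both are proved again below.

\begin{thm}[\cite{Ku-Wales} The Alternating Sign Property]\label{asp}
If $\lambda\vdash n$ and $\lambda\ne(1)$, then
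$(-1)^{n-\lambda_1}\eta_\lambda>0$.
\end{thm}

If $\lambda$ has exactly $r\ge1$ nonzero parts, put
$\lambda-\w c=(\lambda_1-1,\ldots,\lambda_r-1)$ and
$\lambda-\w l=(\lambda_1,\ldots,\lambda_{r-1})$.

\begin{thm}[\cite{Ku-Wong} The Ku-Wong Recurrence]\label{formula}
If $\lambda$ has exactly $r\ge1$ nonzero parts, then
\[
\eta_\lambda=(-1)^{r-1}\lambda_r\,\eta_{\lambda-\w c}
+(-1)^{\lambda_r}\eta_{\lambda-\w l}.
\]
\end{thm}

Let $\lambda,\lambda'\vdash n$ (the prime never denotes conjugation). The
{\em dominance order} is defined by $\lambda\unlhd\lambda'$ if no partial sum
$\lambda_1+\cdots+\lambda_k$ exceeds the corresponding partial sum of
$\lambda'$. We write $\lambda<_1\lambda'$ if $\lambda'$ arises from $\lambda$ by
moving one box from a row $j$ to a row $i<j$. The following fact is classical.

\begin{lm}\label{raise}
If $\lambda\unlhd\lambda'$ and $\lambda\neq\lambda'$, then there is a chain
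$\lambda<_1\cdots<_1\lambda'$.
\end{lm}

\begin{proof}
Let $i$ be the first index with $\lambda_i\ne\lambda_i'$, and let $j>i$ be the
next index at which the partial sums agree. Then $\lambda_i<\lambda'_i$, and
$\lambda'_i\le\lambda_{i-1}$ if $i>1$. Also
$\lambda_j>\lambda'_j\ge\lambda'_{j+1}\ge\lambda_{j+1}$. So moving a box of
$\lambda$ from row $j$ to row $i$ gives a partition, which is still dominated by
$\lambda'$. Repeat until $\lambda'$ is reached.
\end{proof}

Our main contribution is an exact formula for the effect of one such move. It
appears to be new.

\begin{thm}\label{identity}
Suppose that the partition $\lambda'$ arises from
$\lambda=(\lambda_1,\ldots,\lambda_r)$ by moving one box from row $j$ to row
$i$, where $2\le i<j\le r$. Then
\[
|\eta_{\lambda'}|-|\eta_\lambda|=(\lambda_i-\lambda_j+j-i+1)\,|\eta_\mu|,
\]
where $\mu$ is the partition
\begin{multline*}
\mu=(\lambda_1-2,\ldots,\lambda_{i-1}-2,\ \ \lambda_i-1,\lambda_i-1,\ \
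\lambda_{i+1}-1,\ldots,\lambda_{j-1}-1,\\
\lambda_j-1,\lambda_j-1,\ \ \lambda_{j+1},\ldots,\lambda_r).
\end{multline*}
\end{thm}

The right-hand side is nonnegative, and it vanishes only for $\mu=(1)$. This
gives the monotonicity theorem together with its cases of equality.

\begin{thm}[\cite{Ku-Wong} The Ku-Wong Theorem]\label{main}
Let $\lambda,\lambda'\vdash n$ be distinct, with $\lambda_1=\lambda'_1$ and
$\lambda\unlhd\lambda'$. Then
\[
|\eta_\lambda|<|\eta_{\lambda'}|,
\]
except when $\lambda'_1=3$ and $\lambda'_2\le2$, in which case
$|\eta_\lambda|=|\eta_{\lambda'}|$.
\end{thm}

The 2012 preprint of \cite{Ku-Wong} states the strict inequality without the
exception. The exception is necessary, since
$\eta_{(3,1,1)}=\eta_{(3,2)}=4$. The form given here is the one that Zhang and
Dong \cite{ZD} quote from Ku and Wong.

\begin{thm}[The Ku-Wales Conjecture]\label{bounds}
Let $\lambda\vdash n$, and let $\lambda^*$ be the lexicographically largest
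partition of $n$ with first part $\lambda_1$. Then
\[
|\eta_{(\lambda_1,1^{n-\lambda_1})}|\le|\eta_\lambda|\le|\eta_{\lambda^*}|.
\]
\end{thm}

\begin{proof}
The $k$-th partial sum of $\lambda$ lies between $\min(n,\lambda_1+k-1)$ and
$\min(n,k\lambda_1)$. These are the $k$-th partial sums of
$(\lambda_1,1^{n-\lambda_1})$ and $\lambda^*$, so Theorem \ref{main} applies.
\end{proof}

The proof of Theorem \ref{main} in \cite{Ku-Wong} uses shifted Schur functions,
two families of inequalities between them, and an induction with several cases.
Zhang and Dong \cite{ZD} proved an analogue for perfect matchings by means of
recurrences. Lindzey \cite{Lindzey} showed that $|\eta_\lambda|$ counts certain
colored derangements, and deduced the weak inequality in Theorem \ref{main}. His
result covers every Jack parameter $\alpha\ge0$, whereas we treat only
permutations. His route to the count passes through shifted Jack polynomials and
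theorems of Alexandersson--F\'eray and Filmus--Lindzey. The proof below needs
neither shifted symmetric functions nor a combinatorial model, and it replaces
the comparison of $|\eta_\lambda|$ with $|\eta_{\lambda'}|$ by the subtraction
of two quadratic polynomials.

Two of its ingredients have precedents. Proposition \ref{dd} is a determinantal
formula for $\eta_\lambda$, and such formulas go back to Renteln
\cite[Theorem 4.2]{Renteln}. An equivalent expansion is obtained, by essentially
the same column operations, by Banerjee, Dewan and Mishra
\cite[Section 3.1]{BDM}. Comparing two divided differences through one with two
more nodes is an idea from the study of Schur convexity; see Pe\v{c}ari\'c and
Zwick \cite{PZ}. The point here is that the larger divided difference is again a
derangement eigenvalue, so its sign is known.

In Section 2 we express $\eta_\lambda$ as a divided difference and derive
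Theorem \ref{formula}. Section 3 contains the proof of Theorem \ref{asp}, and
Section 4 the proofs of Theorems \ref{identity} and \ref{main}. Section 5 gives
numerical examples.

\section{Divided Differences}

Let $B=\{b_1>\cdots>b_r\}$ be a nonempty set of integers, and put
$\Delta(b)=\prod_{i<j}(b_i-b_j)=\det(b_i^{r-j})$. The {\em divided difference}
of a function $g$ on $B$ is
\begin{equation}\label{def}
g[B]=\sum_{i=1}^r\frac{g(b_i)}{\prod_{j\ne i}(b_i-b_j)}
=\frac{\det\big(g(b_i),\,b_i^{r-2},\ldots,b_i,\,1\big)}{\Delta(b)} .
\end{equation}
Here the matrix is displayed by its $i$-th row, and the two expressions agree by
expansion along the first column. Clearly $g[B]$ is linear in $g$. Suppose that
$r\ge2$. Then the determinant shows that constants have divided difference $0$,
and cancelling a factor in each term of the sum gives
\begin{equation}\label{delete}
\big((x-c)g(x)\big)[B]=g[B\setminus\{c\}]\qquad\text{for } c\in B.
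\end{equation}

The {\em $\beta$-set} of a partition $\lambda=(\lambda_1,\ldots,\lambda_r)$,
written with $r\ge1$ entries, consists of the numbers $b_i=\lambda_i+r-i$. Every
finite nonempty set of nonnegative integers is the $\beta$-set of a partition.
For $\sigma\in\mathcal{S}_n$, let $p_\sigma$ be the product of the power sums
$p_k=x_1^k+\cdots+x_r^k$ over the cycle lengths $k$ of $\sigma$. Let $[x^b]$
extract the coefficient of $x_1^{b_1}\cdots x_r^{b_r}$.

\begin{thm}[Frobenius; see {\cite[Section 4.1]{FH}}]\label{frob}
If $\lambda\vdash n$ has $\beta$-set $\{b_1>\cdots>b_r\}$, then
\[
\chi_\lambda(\sigma)=[x^b]\,\Delta(x)p_\sigma,\qquad
\chi_\lambda(1)=\frac{n!\,\Delta(b)}{b_1!\cdots b_r!}.
\]
\end{thm}

Put $d(m)=(-1)^mD_m$ and $G(x)=e^x/(1+x)$. The exponential formula, applied to
permutations without cycles of length one, reads
\begin{equation}\label{exp}
\sum_{m\ge0}\frac{(-1)^m}{m!}\sum_{\sigma\in\mathcal{D}_m}p_\sigma
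=\exp\Big(\sum_{k\ge2}\frac{(-1)^kp_k}{k}\Big)=G(x_1)\cdots G(x_r).
\end{equation}
In one variable this says that $G(x)=\sum_m d(m)x^m/m!$. Hence
$(1+x)G(x)=e^x$ gives the familiar recurrence
\begin{equation}\label{drec}
d(m)=1-m\,d(m-1)\qquad(m\ge1).
\end{equation}
From now on we write
\[
f(\lambda)=(-1)^{|\lambda|-\lambda_1}\eta_\lambda .
\]

\begin{prop}\label{dd}
If $B$ is a $\beta$-set of $\lambda$, then $f(\lambda)=(-1)^{\max B}\,d[B]$.
\end{prop}

\begin{proof}
Let $\lambda\vdash n$ and $B=\{b_1>\cdots>b_r\}$. Multiply (\ref{exp}) by
$\Delta(x)$ and apply $[x^b]$. Only $m=n$ contributes, for reasons of degree, so
Theorem \ref{frob} gives
\begin{align*}
(-1)^n\eta_\lambda\,\frac{\Delta(b)}{b_1!\cdots b_r!}
&=[x^b]\det\big(x_i^{r-1}G(x_i),\ldots,x_iG(x_i),\,G(x_i)\big)\\
&=[x^b]\det\big(x_i^{r-2}e^{x_i},\ldots,e^{x_i},\,G(x_i)\big).
\end{align*}
In the second step we added column $j+1$ to column $j$, for $j=1,\ldots,r-1$ in
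turn. Row $i$ involves only $x_i$, so coefficients may be extracted row by row.
The coefficient of $x^m/m!$ in $x^ke^x$ is $(m\fall k)=m(m-1)\cdots(m-k+1)$.
Therefore
\[
(-1)^n\eta_\lambda\,\Delta(b)
=\det\big((b_i\fall r-2),\ldots,(b_i\fall 0),\,d(b_i)\big).
\]
Since $(m\fall k)$ is monic of degree $k$ in $m$, column operations replace each
$(b_i\fall k)$ by $b_i^k$. Moving the last column to the front and using
(\ref{def}), we get $(-1)^n\eta_\lambda=(-1)^{r-1}d[B]$. Finally,
$\max B=\lambda_1+r-1$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{formula}]
The case $r=1$ is (\ref{drec}). Let $r\ge2$, and let $B$ be the $\beta$-set of
$(\lambda_1,\ldots,\lambda_r)$. Its least element is $\lambda_r\ge1$. By
(\ref{drec}), for $x\in B$ we have
\[
d(x)=1-\lambda_r\,d(x-1)-(x-\lambda_r)\,d(x-1).
\]
Taking divided differences and using (\ref{delete}) gives
\[
d[B]=-\lambda_r\,d[B-1]-d\big[(B\setminus\{\lambda_r\})-1\big],
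\]
where $A-1=\{a-1:a\in A\}$. The two sets on the right are $\beta$-sets of
$\lambda-\w c$ and $\lambda-\w l$, and both have largest element $\max B-1$. So
Proposition \ref{dd} yields
\begin{equation}\label{frec}
f(\lambda)=\lambda_r f(\lambda-\w c)+f(\lambda-\w l)\qquad(r\ge2).
\end{equation}
By the definition of $f$, this is the required recurrence.
\end{proof}

\section{The Alternating Sign Property}

We argue from (\ref{frec}), as Ku and Wong do. For $m\ge0$ we have
$f((m))=D_m\ge0$. Hence $f(\lambda)\ge0$ for all $\lambda$, by (\ref{frec}) and
induction on $|\lambda|$. Deleting the last row repeatedly, (\ref{frec}) now
gives $f(\lambda)\ge D_{\lambda_1}$, which is positive unless $\lambda_1=1$. If
$\lambda=(1^r)$ with $r\ge2$, then (\ref{frec}) gives
$f(\lambda)\ge f(\emptyset)=1$. This proves Theorem \ref{asp}, and shows that
\begin{equation}\label{abs}
f(\lambda)=|\eta_\lambda|,\qquad\text{and}\qquad
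f(\lambda)=0\iff\lambda=(1).
\end{equation}

\section{Proofs of Theorems \ref{identity} and \ref{main}}

\begin{proof}[\bf Proof of Theorem \ref{identity}]
Let $B=\{b_1>\cdots>b_r\}$ and $B'$ be the $r$-element $\beta$-sets of $\lambda$
and $\lambda'$, and put $u=b_i$ and $v=b_j$. Then $B'$ is obtained from $B$ by
replacing $u,v$ with $u+1,v-1$. Their union $U$ consists of the $r+2$
nonnegative integers
\[
b_1>\cdots>b_{i-1}>u+1>u>\cdots>v>v-1>b_{j+1}>\cdots>b_r .
\]
Subtracting $r+1,r,\ldots,0$ from these numbers shows that $\mu$ is a partition
with $\beta$-set $U$.

We have $B'=U\setminus\{u,v\}$ and $B=U\setminus\{u+1,v-1\}$. Moreover,
\[
(x-u)(x-v)-(x-u-1)(x-v+1)=u-v+1 .
\]
Multiply this by $d(x)$ and take the divided difference on $U$. By
(\ref{delete}),
\[
d[B']-d[B]=(u-v+1)\,d[U].
\]
Since $i\ge2$, the three sets have the same largest element $b_1$. So
Proposition \ref{dd} gives $f(\lambda')-f(\lambda)=(u-v+1)f(\mu)$. Now use
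(\ref{abs}) and $u-v=\lambda_i-\lambda_j+j-i$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
Call a partition {\em exceptional} if its first part is $3$ and its second part
is at most $2$. Take a chain $\lambda<_1\cdots<_1\lambda'$ from Lemma
\ref{raise}. All its members have first part $\lambda_1$, so Theorem
\ref{identity} applies to each step $\nu<_1\nu'$. The partition $\mu$ belonging
to this step has $\mu_1=\nu'_1-2$ and $\mu_2=\nu'_2-2$, whether $i=2$ or $i>2$.
Thus $\mu=(1)$ exactly when $\nu'$ is exceptional. By (\ref{abs}), we conclude
that $|\eta_\nu|\le|\eta_{\nu'}|$, with equality exactly when $\nu'$ is
exceptional.

If $\lambda'$ is not exceptional, then the last step is strict. If it is
exceptional, then so is every member of the chain, since each has first part $3$
and is dominated by $\lambda'$. In that case every step is an equality.
\end{proof}

\section{Some Values of $\eta_\lambda$}

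The table illustrates Theorem \ref{identity}, with
$k=\lambda_i-\lambda_j+j-i+1$. The eigenvalues are taken from the tables of Ku
and Wales \cite{Ku-Wales}. In every row,
$|\eta_{\lambda'}|-|\eta_\lambda|=k\,|\eta_\mu|$.

\begin{center}
\begin{tabular}{|lr|lr|c|lr|}
\hline
$\lambda$ & $|\eta_\lambda|$ & $\lambda'$ & $|\eta_{\lambda'}|$ & $k$ & $\mu$ &
$|\eta_\mu|$\\
\hline
$3,1^3$ & $5$ & $3,2,1$ & $5$ & $3$ & $1$ & $0$\\
$4,1^2$ & $13$ & $4,2$ & $15$ & $2$ & $2$ & $1$\\
$5,2^2$ & $92$ & $5,3,1$ & $104$ & $2$ & $3,1^4$ & $6$\\
$6,3,2,1$ & $694$ & $6,4,2$ & $829$ & $5$ & $4,2^2,1$ & $27$\\
$7,5,2,1$ & $7089$ & $7,5,3$ & $7446$ & $3$ & $5,3,1^2$ & $119$\\
\hline
\end{tabular}
\end{center}

\end{document}
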